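\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{question*}{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\addN}{\mathrm{add}(\mathcal{N})}
\newcommand{\nonN}{\mathrm{non}(\mathcal{N})}
\newcommand{\covN}{\mathrm{cov}(\mathcal{N})}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}

\begin{document}

\title{The Ornstein--Weiss theorem for uncountable groups}
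\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group of measure-preserving transformations is hyperfinite if it has the same full group as a locally finite group. Dye proved that countable abelian groups are hyperfinite, and Ornstein and Weiss extended this to countable amenable groups. We determine whether countability is needed. For groups acting on a standard probability space, the answer is independent of $\ZFC$: Martin's Axiom implies that every amenable group is hyperfinite, whereas in the random real model an explicit abelian group of affine maps of the torus is not. For arbitrary probability spaces, we prove in $\ZFC$ that the theorem holds for groups of cardinality $\aleph_1$ and fails for an abelian group of cardinality $\aleph_2$.
\end{abstract}

\subjclass[2020]{Primary 37A20, Secondary 03E35, 03E17, 28D15}
\keywords{full group, orbit equivalence, hyperfinite, amenable group, locally finite group, cardinal characteristics}
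\maketitle

Given a group $\Gamma$ of measure-preserving automorphisms of a probability algebra, its \emph{full group} $[\Gamma]$ consists of the automorphisms that can be pieced together from countably many elements of $\Gamma$. We call $\Gamma$ \emph{hyperfinite} if $[\Gamma]=[\Lambda]$ for some locally finite group $\Lambda$ of automorphisms, that is, if $\Gamma$ is orbit equivalent to a locally finite group. For a countable group acting on a standard probability space, this is equivalent to the usual requirement that the orbit equivalence relation be, up to a null set, an increasing union of finite Borel equivalence relations.

Full groups were introduced by Dye~\cite{Dye1}, who went on to prove that every countable abelian group of automorphisms is hyperfinite~\cite{Dye2}. Ornstein and Weiss~\cite{OW} proved the same for countable amenable groups, and Connes, Feldman, and Weiss~\cite{CFW} for amenable countable equivalence relations. Their results apply to each countable subgroup of an arbitrary amenable group, but they do not make the finite groups approximating different subgroups fit together. This leaves the following question, in which amenability is that of the discrete group.

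\begin{question*}
Is every amenable group of measure-preserving automorphisms hyperfinite? Is this true at least on a standard probability space?
\end{question*}

We have not found this question in print in this form, but its counterpart for $C^*$-algebras goes back to Dixmier. Farah and Katsura~\cite{FK} proved that a $C^*$-algebra which is locally approximated by matrix algebras is a direct limit of matrix algebras if its density is at most $\aleph_1$, and that this can fail in density $\aleph_2$. Bice and Koszmider~\cite{BK} later showed that the corresponding statement for finite-dimensional approximations of subalgebras of $\mathcal{B}(\ell_2)$ is independent of $\ZFC$. Those results concern approximation in norm, whereas the approximation here is in measure.

In this paper, we answer both parts of the question. Let $\T=\mathbb{R}/\Z$, and let $\Gamma_{\mathrm{nil}}$ be the group of all maps of $\T^2$ of the form
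\[
(x,y)\longmapsto (x+a,\ y+nx+t) \qquad (a,t\in\T,\ n\in\Z).
\]
This group is nilpotent of class $2$, and its action is ergodic and essentially free with respect to Lebesgue measure. The maps with $a=0$ form an abelian subgroup $\Gamma_{\mathrm{ab}}\cong\Z\times\T$. The cardinal characteristics in the next statement are recalled in Section~\ref{sec:prel:set}.

\begin{maintheorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Let $\Gamma$ be an amenable group of automorphisms of a standard probability space. If $|\Gamma|\le\addN$, or if $\Gamma$ acts freely and $|\Gamma|\le\covM$, then $\Gamma$ is hyperfinite.
\item If $\nonN<\covN$, then no group of automorphisms of $\T^2$ containing $\Gamma_{\mathrm{ab}}$ is hyperfinite.
\end{enumerate}
\end{maintheorem}

A standard probability space has at most $2^{\aleph_0}$ automorphisms, so the two parts together yield an independence result.

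\begin{maincorollary}\label{cor:main}
If $\ZFC$ is consistent, then each of the following statements is independent of $\ZFC+2^{\aleph_0}=\aleph_2$:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Every amenable group of automorphisms of a standard probability space is hyperfinite.
\item Every abelian group of automorphisms of a standard probability space is hyperfinite.
\item The group $\Gamma_{\mathrm{nil}}$ is hyperfinite.
\end{enumerate}
\end{maincorollary}

Once the space is allowed to be nonseparable, $\ZFC$ decides the question and gives the exact cardinal bound.

\begin{maintheorem}\label{thm:zfc}
Every amenable group of automorphisms of a probability algebra is hyperfinite, provided that the group has cardinality at most $\aleph_1$. The Bernoulli shift of the free abelian group of rank $\aleph_2$ is not hyperfinite.
\end{maintheorem}

Section~\ref{sec:prel} contains the background on cardinal characteristics, full groups, and the two results from ergodic theory and probability that we use. In Section~\ref{sec:cut}, we introduce cutting sets and use them to build locally finite groups. In Section~\ref{sec:words}, we isolate a necessary condition for hyperfiniteness, together with two ways of violating it: a periodic orbit of density points, and a percolating staircase. The main results are proved in Section~\ref{sec:main}, and Section~\ref{sec:questions} lists what remains open.

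\section{Preliminaries}\label{sec:prel}

\subsection{Set theory}\label{sec:prel:set}
Our reference for cardinal characteristics is~\cite{BJ}. The cardinal $\addN$ is the least number of Lebesgue null sets whose union is not null, and $\nonN$ is the least size of a set that is not null. The cardinals $\covN$ and $\covM$ are the least numbers of null sets and of meager sets, respectively, that cover the reals. We have $\aleph_1\le\addN\le\covM\le 2^{\aleph_0}$, and Martin's Axiom implies $\addN=2^{\aleph_0}$. In the \emph{random real model}, obtained by adding $\aleph_2$ random reals to a model of $\mathsf{CH}$, we have $\nonN=\aleph_1$ and $\covN=2^{\aleph_0}=\aleph_2$.

The first part of the next lemma is due to Bartoszy\'nski~\cite{Bar}; see \cite[\S\S 2.3--2.4]{BJ} for both parts.

\begin{lemma}\label{lemma:char}
Let $\langle C_n:n\in\omega\rangle$ be a sequence of nonempty countable discrete spaces.
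\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $F\subseteq\prod_n C_n$ and $|F|<\addN$, then there are sets $S_n\subseteq C_n$ with $|S_n|\le 2^n$ such that every $g\in F$ satisfies $g(n)\in S_n$ for all but finitely many $n$.
\item Fewer than $\covM$ dense open subsets of $\prod_n C_n$ have a common point.
\end{enumerate}
\end{lemma}

The conclusion of the following well-known lemma is Freiling's axiom of symmetry for null sets~\cite{Fr}. It is the only consequence of $\nonN<\covN$ that we need.

\begin{lemma}\label{lemma:freiling}
Assume $\nonN<\covN$. If $f$ assigns a null set $f(t)\subseteq\T$ to each $t\in\T$, then there are $t,u\in\T$ with $u\notin f(t)$ and $t\notin f(u)$.
\end{lemma}
\begin{proof}
Let $Y\subseteq\T$ be a set of size $\nonN$ that is not null. Pick $u\notin\bigcup_{t\in Y}f(t)$, and then pick $t\in Y\setminus f(u)$.
\end{proof}

We also use L\'az\'ar's free set theorem \cite[Corollary 44.2]{EHMR}: given countable sets $J_\alpha\subseteq\omega_2$ for $\alpha<\omega_2$, there is a set $H\subseteq\omega_2$ of size $\aleph_2$ such that $\beta\notin J_\alpha$ for all distinct $\alpha,\beta\in H$.

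\subsection{Full groups}
A \emph{probability algebra} $(\A,\mu)$ is the algebra of measurable sets of a probability space modulo null sets. All automorphisms are assumed to preserve $\mu$. By an automorphism of a probability space we mean one of its algebra, and a transformation acts on sets by taking images.

Two automorphisms $g,h$ \emph{agree below} $a\in\A$ if $gb=hb$ for every $b\le a$. Given a group $\Gamma$ of automorphisms, $g\in[\Gamma]$ means that there is a countable partition of unity such that $g$ agrees with an element of $\Gamma$ below each piece. The set $[\Gamma]$ is a group, and $[[\Gamma]]=[\Gamma]$. We say that $\Gamma$ \emph{acts freely} if no $\gamma\in\Gamma\setminus\{1\}$ agrees with the identity below a nonzero element. On a standard space, this says that every $\gamma\ne1$ has a null set of fixed points.

\begin{lemma}[Folklore]\label{lemma:support}
For every automorphism $\gamma$, there is a partition of unity $\langle a_n(\gamma):n\le\omega\rangle$, with zero pieces allowed, such that $\gamma a_n(\gamma)$ is disjoint from $a_n(\gamma)$ for $n<\omega$, and $\gamma$ agrees with the identity below $a_\omega(\gamma)$.
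\end{lemma}
\begin{proof}
Take a maximal disjoint family of nonzero elements $a$ with $a\wedge\gamma a=0$. It is countable; let $a_\omega(\gamma)$ be the complement of its supremum. If $b\le a_\omega(\gamma)$ and $\gamma b\neq b$, then $b\setminus\gamma b$ is nonzero, since $\mu(\gamma b)=\mu(b)$. It is also disjoint from its image, which contradicts maximality.
\end{proof}

\subsection{Two classical theorems}
We use the Ornstein--Weiss theorem in the following form, which does not require the action to be free.

\begin{theorem}[Ornstein--Weiss, \cite{OW}; see also \cite{CFW,KM}]\label{thm:OW}
Suppose that a countable amenable group acts by measure-preserving Borel bijections on a standard probability space. Then there is an increasing sequence of Borel equivalence relations with finite classes whose union coincides with the orbit equivalence relation on an invariant conull set.
\end{theorem}

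The second result combines the domination theorem of Liggett, Schonmann, and Stacey~\cite{LSS} with the fact that oriented site percolation in the plane has critical probability less than $1$.

\begin{theorem}\label{thm:LSS}
There is $\varepsilon_0>0$ with the following property. Suppose that each site of $\omega\times\omega$ is declared open with probability at least $1-\varepsilon_0$. Suppose also that the state of each site is independent of the joint state of the sites at $\ell_\infty$-distance at least $2$ from it. Then, with positive probability, there is an infinite path of open sites that starts at $(0,0)$ and has steps in $\{(1,0),(0,1)\}$.
\end{theorem}

\section{Cutting sets}\label{sec:cut}

Throughout this section, $\Gamma$ is an amenable group of automorphisms of a probability algebra $(\A,\mu)$. We first break the elements of $\Gamma$ into involutions. We then switch each involution off on a small set, so that finitely many of the resulting maps always generate a finite group.

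Let us represent $\A$ as the measure algebra of a Radon measure $\mu$ on a compact zero-dimensional space $X$. If $\A$ comes from a standard probability space, which we call the \emph{standard case}, we take $X=2^\omega$ and represent each $\gamma\in\Gamma$ by a measure-preserving Borel bijection. Otherwise, we let $X$ be the Stone space of $\A$, on which $\Gamma$ acts by homeomorphisms.

For every $\gamma\in\Gamma$, fix countably many compact sets $D$ which cover the complement of $a_\omega(\gamma)$ up to a null set, and for which $\gamma\upharpoonright D$ is continuous and $D\cap\gamma D=\emptyset$. In the Stone space, the clopen sets $a_n(\gamma)$ with $n<\omega$ will do. In the standard case, apply Lusin's theorem inside each $a_n(\gamma)$. The \emph{swap} associated with $(\gamma,D)$ is the involution that equals $\gamma$ on $D$, equals $\gamma^{-1}$ on $\gamma D$, and fixes all other points. Let $\Sigma$ be the set of these swaps. Then
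\[
|\Sigma|\le\max(|\Gamma|,\aleph_0)\qquad\text{and}\qquad[\langle\Sigma\rangle]=[\Gamma].
\]

Given a finite set $s$ of measure-preserving Borel involutions of $X$, let $G(s)$ be the graph on $X$ in which distinct points $x,y$ are adjacent if $y=\sigma x$ for some $\sigma\in s$. A \emph{path of length $M$} is a sequence of $M$ distinct points in which consecutive points are adjacent. A property holds for \emph{almost every} path if it holds for all paths that avoid some fixed null set.

\begin{definition}
Given a finite set $s\subseteq\Sigma$ and an integer $L\ge2$, a Borel set $U\subseteq X$ \emph{cuts} $(s,L)$ if, for some $M$, almost every path of length $M$ in $G(s)$ has $L$ consecutive vertices in $U$.
\end{definition}

Note that this property passes to Borel supersets. The first half of the next lemma is a variant of the familiar description of hyperfinite graphs by the removal of a small set of vertices; see, e.g.,~\cite{Elek}.

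\begin{lemma}\label{lemma:cut}
For every finite $s\subseteq\Sigma$, every $L\ge2$, and every $\varepsilon>0$, there is an open set $V$ with $\mu(V)<\varepsilon$ that cuts $(s,L)$. In the standard case, if $\Gamma$ acts freely, then $V$ can be taken clopen.
\end{lemma}
\begin{proof}
Let $\Delta$ be the countable amenable group generated by the elements of $\Gamma$ from which the swaps in $s$ arise. We first find a $\Delta$-invariant conull Borel set $X_0\subseteq X$ and an equivariant Borel map $\pi$ from $X_0$ to a standard Borel $\Delta$-space $Y$ such that $\pi$ is injective on each orbit.

In the standard case, let $X_0=Y$ be an invariant conull Borel set on which the chosen bijections define an action of $\Delta$, and let $\pi$ be the identity. If $\Gamma$ acts freely, we also arrange that this action is free at every point.

In the other case, let $Y$ be the Stone space of a countable $\Delta$-invariant subalgebra of $\A$ containing $a_n(\delta)$ for all $\delta\in\Delta$ and $n\le\omega$, and let $\pi$ be the restriction map. Let $X_0$ be the set of points whose entire $\Delta$-orbit lies in $\bigcap_{\delta\in\Delta}\bigcup_{n\le\omega}a_n(\delta)$. If $x\in X_0$ and $\delta x\ne x$, then $x\in a_n(\delta)$ for some $n<\omega$. Hence $\delta x\notin a_n(\delta)$, and $\pi(\delta x)\ne\pi(x)$.

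Now apply Theorem~\ref{thm:OW} to $(Y,\pi_*\mu)$, obtaining equivalence relations $E_0\subseteq E_1\subseteq\cdots$. Given $n$ and $M_0$, let $B$ consist of $X\setminus X_0$ together with all $x\in X_0$ such that either $(\pi(x),\pi(\sigma x))\notin E_n$ for some $\sigma\in s$, or the $E_n$-class of $\pi(x)$ has at least $M_0$ elements. Choosing first $n$ and then $M_0$ large enough, we get
\[
\mu(B)<\varepsilon\,(|s|+1)^{-L}.
\]
A path in $G(s)$ that avoids $B$ is mapped injectively by $\pi$ into a single $E_n$-class with fewer than $M_0$ elements. Thus, every path of length $M_0$ meets $B$.

The set of points at distance less than $L$ from $B$ in $G(s)$ has measure at most $(|s|+1)^L\mu(B)$, so it is contained in an open set $V$ with $\mu(V)<\varepsilon$. Let $M=M_0+L$. In a path of length $M$, one of the first $M_0$ vertices belongs to $B$. That vertex and the next $L-1$ belong to $V$. Hence $V$ cuts $(s,L)$.

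Finally, suppose that we are in the standard case and that $\Gamma$ acts freely. Call $(x_1,\dots,x_M)$ a \emph{walk with labels} $\gamma_1,\dots,\gamma_{M-1}$ if, for each $j<M$, there is a swap in $s$, associated with some $(\gamma,D)$, that sends $x_j$ to $x_{j+1}$, where either $x_j\in D$ and $\gamma_j=\gamma$, or $x_j\in\gamma D$ and $\gamma_j=\gamma^{-1}$. Let $P\subseteq X^M$ be the set of walks having labels for which the group elements
\[
1,\quad\gamma_1,\quad\gamma_2\gamma_1,\quad\dots,\quad\gamma_{M-1}\cdots\gamma_1
\]
are distinct. Since each $D$ is compact and each $\gamma\upharpoonright D$ is continuous, $P$ is a finite union of compact sets.

Every path of length $M$ in $X_0$ belongs to $P$. Conversely, a member of $P$ either lies in $X_0$, where it is a path by freeness, or lies in $X\setminus X_0\subseteq V$. In both cases, it has $L$ consecutive terms in $V$. Write $V$ as an increasing union of clopen sets $V_k$. By the compactness of $P$, there is one $k$ such that every member of $P$ has $L$ consecutive terms in $V_k$. This $V_k$ cuts $(s,L)$.
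\end{proof}

We say that $U$ \emph{cuts} a set $\Sigma_0\subseteq\Sigma$ if it cuts $(s,L)$ for every finite $s\subseteq\Sigma_0$ and every $L\ge2$. Allowing all values of $L$ lets us add a new involution without changing any of the earlier ones.

\begin{proposition}\label{prop:criterion}
Let $\kappa\ge|\Gamma|$ be an infinite cardinal. Suppose that every subset of $\Sigma$ of size less than $\kappa$ is cut by Borel sets of arbitrarily small measure. Then $\Gamma$ is hyperfinite.
\end{proposition}
\begin{proof}
We may assume that $\Sigma$ is nonempty. Enumerate it as $\{\sigma_\xi:\xi<\kappa\}$, allowing repetitions. For $\xi<\kappa$ and $m\in\omega$, choose a Borel set $U_{\xi,m}$ of measure less than $2^{-m}$ that cuts $\{\sigma_\eta:\eta\le\xi\}$. Define
\[
\tau_{\xi,m}(x)=\begin{cases}\sigma_\xi x&\text{if }x\notin U_{\xi,m}\text{ and }\sigma_\xi x\notin U_{\xi,m},\\ x&\text{otherwise}.\end{cases}
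\]
These maps are measure-preserving involutions in $[\Gamma]$. Let $\Lambda$ be the group of automorphisms of $\A$ that they generate. Since $\tau_{\xi,m}$ differs from $\sigma_\xi$ on a set of measure less than $2^{1-m}$, each $\sigma_\xi$ belongs to $[\Lambda]$. Therefore, $[\Lambda]=[\Gamma]$.

It remains to show that $\Lambda$ is locally finite. Let $r=\{\tau_{\xi_i,m_i}:1\le i\le k\}$, where $\xi_1\le\dots\le\xi_k$. We prove by induction on $k$ that, outside a null set, the lengths of the paths in $G(r)$ are bounded. This is trivial for $k=0$.

For $k>0$, let $r'=\{\tau_{\xi_i,m_i}:1\le i<k\}$. By the induction hypothesis, there are $L\ge2$ and a null set $Z$ such that every path of length $L$ in $G(r')$ meets $Z$. Let $s=\{\sigma_{\xi_i}:1\le i\le k\}$ and $U=U_{\xi_k,m_k}$. Then $U$ cuts $(s,L)$. After enlarging $Z$, we can thus fix $M$ such that every path of length $M$ in $G(s)$ avoiding $Z$ has $L$ consecutive vertices in $U$.

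Suppose that a path of length $M$ in $G(r)$ avoids $Z$. As $G(r)$ is a subgraph of $G(s)$, the path has $L$ consecutive vertices in $U$. But $\tau_{\xi_k,m_k}$ fixes $U$ pointwise, so these vertices form a path in $G(r')$. This contradicts the choice of $L$ and completes the induction.

Enlarge $Z$ once more to a null set invariant under $r$. The degrees in $G(r)$ are at most $k$, so each $\langle r\rangle$-orbit outside $Z$ has at most $N=(k+1)^M$ points. In the free group on $r$, the intersection of the kernels of all homomorphisms to $\mathrm{Sym}(N)$ has finite index, and it acts trivially on these orbits. Hence $r$ generates a finite group of automorphisms of $\A$.
\end{proof}

\begin{proposition}\label{prop:simultaneous}
A set $\Sigma_0\subseteq\Sigma$ is cut by open sets of arbitrarily small measure in each of the following situations:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\Sigma_0$ is countable.
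\item We are in the standard case and $|\Sigma_0|<\addN$.
\item We are in the standard case, $\Gamma$ acts freely, and $|\Sigma_0|<\covM$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\varepsilon>0$. Let $Q$ be the set of pairs $(s,L)$ with $s\subseteq\Sigma_0$ finite and $L\ge2$, so that $|Q|=\max(|\Sigma_0|,\aleph_0)$.

For (a), enumerate $Q$ in type $\omega$, cut its $n$-th element by an open set of measure less than $\varepsilon2^{-n-1}$, and take the union.

For (b), let $C_n$ be the countable set of clopen sets of measure at most $(n+1)4^{-n}$. Given $q\in Q$ and $k\in\omega$, use Lemma~\ref{lemma:cut} to choose an open set $V^q_k$ of measure less than $4^{-k}$ that cuts $q$. By exhausting it sufficiently fast with clopen sets, we can write $V^q_k=\bigcup_j V^q_{k,j}$, where $V^q_{k,j}$ is clopen and $\mu(V^q_{k,j})\le4^{-k-j}$. Let
\[
g_q(n)=\bigcup_{k+j=n}V^q_{k,j}\in C_n.
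\]
Apply Lemma~\ref{lemma:char}(1) to $\{g_q:q\in Q\}$ to obtain sets $S_n$. Choose $n_0$ with $\sum_{n\ge n_0}(n+1)2^{-n}<\varepsilon$, and let $U=\bigcup_{n\ge n_0}\bigcup S_n$. Then $\mu(U)<\varepsilon$. For each $q\in Q$ and all sufficiently large $k$, we have $V^q_k\subseteq\bigcup_{n\ge k}g_q(n)\subseteq U$. Thus, $U$ cuts $q$.

For (c), let $C_n$ be the set of clopen sets of measure less than $\varepsilon2^{-n-1}$. By the second half of Lemma~\ref{lemma:cut}, for each $q\in Q$ the set
\[
\Big\{g\in\prod_nC_n: g(n)\text{ cuts }q\text{ for some }n\Big\}
\]
is dense and open. By Lemma~\ref{lemma:char}(2), some $g$ belongs to all of these sets, and $U=\bigcup_ng(n)$ is as required.
\end{proof}

\section{Long words}\label{sec:words}

We now turn to the negative results. They rest on the following necessary condition, which says that the elements of a hyperfinite group can be restricted to large sets on which long compositions are nowhere defined.

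\begin{lemma}\label{lemma:words}
Suppose that $\Gamma$ acts freely on $\A$ and that $\Gamma\subseteq[\Lambda]$ for a locally finite group $\Lambda$. Then there are elements $A_{\gamma,m}\in\A$, for $\gamma\in\Gamma$ and $m\in\omega$, such that:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item For each $\gamma$, the sequence $\langle A_{\gamma,m}:m\in\omega\rangle$ increases to $1$.
\item For every finite $F\subseteq\Gamma$ and every $m$, there is $N\in\omega$ with the following property. If $\gamma_1,\dots,\gamma_\ell\in F$ and the products $w_0=1$, $w_j=\gamma_j\cdots\gamma_1$ take more than $N$ distinct values, then
\[
\bigwedge_{j=1}^{\ell}w_{j-1}^{-1}A_{\gamma_j,m}=0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For each $\gamma$, fix a partition of unity $\langle P_{\gamma,i}:i\in\omega\rangle$ and elements $\lambda_{\gamma,i}\in\Lambda$ such that $\gamma$ agrees with $\lambda_{\gamma,i}$ below $P_{\gamma,i}$. Let $A_{\gamma,m}=\bigvee_{i\le m}P_{\gamma,i}$, so that (1) holds.

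Given $F$ and $m$, let $N$ be the order of the group $K$ generated by $\{\lambda_{\gamma,i}:\gamma\in F,\ i\le m\}$. Suppose that the meet in (2) is nonzero. Then there are $b\ne0$ and $i_1,\dots,i_\ell\le m$ with $w_{j-1}b\le P_{\gamma_j,i_j}$ for every $j$. By induction on $j$, the element $w_j$ agrees below $b$ with $\lambda_{\gamma_j,i_j}\cdots\lambda_{\gamma_1,i_1}\in K$. By freeness, distinct elements of $\Gamma$ cannot agree below $b$ with the same element of $K$. Hence the $w_j$ take at most $N$ values.
\end{proof}

Our first application concerns the torus. The group $\Gamma_{\mathrm{ab}}$ is generated by the commuting maps
\[
S(x,y)=(x,y+x)\qquad\text{and}\qquad R_t(x,y)=(x,y+t)\quad(t\in\T).
\]
It acts freely, since the fixed points of $S^nR_t$ are given by the equation $nx+t=0$. Although these sets of fixed points are null, the next proposition shows that they can still obstruct hyperfiniteness.

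\begin{proposition}\label{prop:torus}
Assume $\nonN<\covN$. Then $\Gamma_{\mathrm{ab}}$ is not contained in the full group of any locally finite group of automorphisms of $\T^2$.
\end{proposition}
\begin{proof}
Suppose otherwise, and fix Borel sets $A_{\gamma,m}$, increasing in $m$, as in Lemma~\ref{lemma:words}. For $\gamma\in\Gamma_{\mathrm{ab}}$, let $T_\gamma$ be the set of points that are density points of $A_{\gamma,m}$ for some $m$. By Lebesgue's density theorem, $T_\gamma$ is conull. By Fubini's theorem, the set
\[
N_\gamma=\big\{x\in\T:\{y:(x,y)\notin T_\gamma\}\text{ is not null}\big\}
\]
is null. Apply Lemma~\ref{lemma:freiling} to the map
\[
f(t)=\{u\in\T:-t-u\in N_{R_t}\cup N_S\}.
\]
We obtain $t,u\in\T$ such that $c=-t-u$ lies outside $N_{R_t}\cup N_{R_u}\cup N_S$. We can therefore choose $y\in\T$ with
\[
z_0=(c,y)\in T_{R_t},\qquad z_1=(c,y+t)\in T_{R_u},\qquad z_2=(c,y+t+u)\in T_S.
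\]
Note that $R_tz_0=z_1$, $R_uz_1=z_2$, and $Sz_2=z_0$. Fix $m$ such that $z_0$, $z_1$, and $z_2$ are density points of $A_{R_t,m}$, $A_{R_u,m}$, and $A_{S,m}$, respectively.

Let $\gamma_1,\gamma_2,\dots$ be the periodic sequence $R_t,R_u,S,R_t,R_u,S,\dots$, and let $w_j=\gamma_j\cdots\gamma_1$, with $w_0=1$. For every $j\ge1$, the point $w_{j-1}z_0$ is a density point of $A_{\gamma_j,m}$. The map $w_{j-1}$ is bi-Lipschitz and measure-preserving, so $z_0$ is a density point of $w_{j-1}^{-1}A_{\gamma_j,m}$. Consequently,
\[
\mu\Big(\bigcap_{j=1}^{\ell}w_{j-1}^{-1}A_{\gamma_j,m}\Big)>0\qquad\text{for every }\ell.
\]
On the other hand, the elements $w_{3k}=S^kR_{k(t+u)}$, for $k\in\omega$, are distinct. For large $\ell$, this contradicts Lemma~\ref{lemma:words}(2) with $F=\{R_t,R_u,S\}$.
\end{proof}

The second application needs no additional axiom. Let $\Phi$ be the free abelian group with basis $\{e_\alpha:\alpha<\omega_2\}$. Recall that the \emph{Bernoulli shift} of an infinite group $\Gamma$ is its free action on $\{0,1\}^\Gamma$, equipped with the uniform product measure, given by $(\gamma x)(g)=x(\gamma^{-1}g)$.

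\begin{proposition}\label{prop:staircase}
Let $\Gamma$ be a group containing $\Phi$, and let $\varepsilon_0$ be as in Theorem~\ref{thm:LSS}. Suppose that $A_\alpha\subseteq\{0,1\}^\Gamma$ has measure at least $1-\varepsilon_0/2$ for each $\alpha<\omega_2$. Then there is a six-element set $H\subseteq\omega_2$ such that, for all $x$ in a set of positive measure, there is an infinite sequence $\beta_1,\beta_2,\dots$ in $H$ with
\[
(e_{\beta_1}+\dots+e_{\beta_{j-1}})\,x\in A_{\beta_j}\qquad\text{for every }j\ge1.
\]
\end{proposition}
\begin{proof}
Fix a transversal $W$, so that each element of $\Gamma$ is uniquely of the form $gw$ with $g\in\Phi$ and $w\in W$. For $I\subseteq\Phi$, say that an event is \emph{determined by $I$} if it depends only on the coordinates in $IW$. Events determined by disjoint sets are independent. If $A$ is determined by $I$ and $v\in\Phi$, then $\{x:vx\in A\}$ is determined by $I-v$.

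Up to a null set, each $A_\alpha$ depends on countably many coordinates. We may thus assume that $A_\alpha$ is determined by the subgroup $\Phi_\alpha=\langle e_\beta:\beta\in J_\alpha\rangle$ for some countable $J_\alpha\subseteq\omega_2$. By the free set theorem, there is a six-element set $H=\{\alpha_0,\dots,\alpha_5\}$ with $\alpha_i\notin J_{\alpha_j}$ whenever $i\ne j$. Let $p:\Phi\to\Z^3\times\Z^3$ be the projection onto these six coordinates. Then $p[\Phi_{\alpha_i}]$ is contained in the $i$-th coordinate axis.

Let $d_0,d_1,d_2$ be the standard basis of $\Z^3$, and write $\bar\jmath$ for the residue of $j$ modulo $3$. Consider the staircase in $\Z^3$ and the lines through its steps:
\[
b_j=\sum_{i<j}d_{\bar\imath},\qquad \ell_j=b_j+\Z d_{\bar\jmath}\qquad(j\in\omega).
\]
We claim that
\begin{equation}\label{eq:skew}
\ell_j\cap\ell_k=\emptyset\qquad\text{whenever }k\ge j+2.
\end{equation}
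Indeed, there is an $i$ with $j<i<k$ and $\bar\imath\notin\{\bar\jmath,\bar k\}$. If $k=j+2$, take $i=j+1$; otherwise, one of $j+1$ and $j+2$ works. The $\bar\imath$-th coordinate is constant on each of the two lines, and it is larger on $\ell_k$ than on $\ell_j$. This proves \eqref{eq:skew}.

For $(j,k)\in\omega\times\omega$, let $v_{j,k}$ be the unique element of $\langle e_\alpha:\alpha\in H\rangle$ with $p(v_{j,k})=(b_j,b_k)$. Thus,
\[
v_{j+1,k}=v_{j,k}+e_{\alpha_{\bar\jmath}}\qquad\text{and}\qquad v_{j,k+1}=v_{j,k}+e_{\alpha_{3+\bar k}}.
\]
Given $x$, declare the site $(j,k)$ open if $v_{j,k}\,x\in A_{\alpha_{\bar\jmath}}\cap A_{\alpha_{3+\bar k}}$. This event has probability at least $1-\varepsilon_0$, and it is determined by
\[
(\Phi_{\alpha_{\bar\jmath}}\cup\Phi_{\alpha_{3+\bar k}})-v_{j,k}\ \subseteq\ \{g\in\Phi:-p(g)\in\ell_j\times\ell_k\}.
\]
By \eqref{eq:skew}, the set on the right is disjoint from the corresponding set for every site at $\ell_\infty$-distance at least $2$. Hence Theorem~\ref{thm:LSS} applies, and with positive probability there is an infinite oriented path of open sites starting at the origin. The increments of $v_{j,k}$ along this path give the required sequence $e_{\beta_1},e_{\beta_2},\dots$.
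\end{proof}

\section{The main results}\label{sec:main}

We can now assemble the proofs of the statements in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), apply Proposition~\ref{prop:criterion} with $\kappa=\addN$ or, if $\Gamma$ acts freely, with $\kappa=\covM$. Its hypothesis holds by parts (b) and (c) of Proposition~\ref{prop:simultaneous}, respectively.

For (2), suppose that $\Gamma_{\mathrm{ab}}\subseteq\Gamma$ and $[\Gamma]=[\Lambda]$ with $\Lambda$ locally finite. Then $\Gamma_{\mathrm{ab}}\subseteq[\Lambda]$, contrary to Proposition~\ref{prop:torus}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Abelian and nilpotent groups are amenable. Under Martin's Axiom and $2^{\aleph_0}=\aleph_2$, every group of automorphisms of a standard probability space has size at most $\addN$, so all three statements hold by Theorem~\ref{thm:main}(1). In the random real model, neither $\Gamma_{\mathrm{ab}}$ nor $\Gamma_{\mathrm{nil}}$ is hyperfinite by Theorem~\ref{thm:main}(2), so all three fail.
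\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
The first assertion follows from Proposition~\ref{prop:criterion} with $\kappa=\aleph_1$ and Proposition~\ref{prop:simultaneous}(a).

For the second, let $\Gamma$ be any group containing $\Phi$, and suppose that its Bernoulli shift is hyperfinite. Take sets $A_{\gamma,m}$ as in Lemma~\ref{lemma:words}. For each $\alpha<\omega_2$, choose $m_\alpha$ such that $A_\alpha=A_{e_\alpha,m_\alpha}$ has measure at least $1-\varepsilon_0/2$. Let $H$ be given by Proposition~\ref{prop:staircase}. Let $N$ be given by Lemma~\ref{lemma:words}(2) for $F=\{e_\alpha:\alpha\in H\}$ and $m=\max_{\alpha\in H}m_\alpha$.

As $H^N$ is finite, there is a single sequence $\beta_1,\dots,\beta_N$ in $H$ such that, with $w_j=e_{\beta_1}+\dots+e_{\beta_j}$, the set
\[
\{x:w_{j-1}x\in A_{e_{\beta_j},m}\text{ for all }1\le j\le N\}
\]
has positive measure. But $w_0,\dots,w_N$ are distinct, which contradicts the choice of $N$.
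\end{proof}

A torsion-free abelian group of cardinality at least $\aleph_2$ contains a copy of $\Phi$. The last proof therefore gives a complete answer for this class of groups.

\begin{corollary}
All probability-preserving actions of a torsion-free abelian group $\Gamma$ are hyperfinite if and only if $|\Gamma|\le\aleph_1$.
\end{corollary}

\section{Questions}\label{sec:questions}

By Theorem~\ref{thm:main}, the group $\Gamma_{\mathrm{nil}}$ is hyperfinite in the Cohen model, where $\covM=2^{\aleph_0}$, and is not hyperfinite in the random real model. The negative argument uses elements of infinite order that have fixed points. It gives no information about the simplest uncountable example.

\begin{question}
Does $\ZFC$ prove that the group of all rotations of the circle is hyperfinite?
\end{question}

In the positive direction, freeness was used only to obtain clopen cutting sets in Lemma~\ref{lemma:cut}.

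\begin{question}
Is every amenable group of at most $\covM$ automorphisms of a standard probability space hyperfinite?
\end{question}

Finally, one can weaken the definition of hyperfiniteness by asking only that each finitely generated subgroup of $\Lambda$ have almost every orbit finite. For countable groups this makes no difference. Our positive results hold a fortiori for the weaker notion. The Bernoulli shift of $\Phi$ fails it as well, because the paths in Proposition~\ref{prop:staircase} are infinite. Proposition~\ref{prop:torus}, on the other hand, produces only paths of unbounded length.

\begin{question}
Is it consistent that some amenable group of automorphisms of a standard probability space is not hyperfinite even in this weaker sense?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bar} T.~Bartoszy\'nski, \emph{Additivity of measure implies additivity of category}, Trans. Amer. Math. Soc. \textbf{281} (1984), 209--213.

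\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BK} T.~Bice and P.~Koszmider, \emph{$C^*$-algebras with and without $\ll$-increasing approximate units}, J. Funct. Anal. \textbf{281} (2021).

\bibitem{CFW} A.~Connes, J.~Feldman, and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem{Dye1} H.~A.~Dye, \emph{On groups of measure preserving transformations. I}, Amer. J. Math. \textbf{81} (1959), 119--159.

\bibitem{Dye2} H.~A.~Dye, \emph{On groups of measure preserving transformations. II}, Amer. J. Math. \textbf{85} (1963), 551--576.

\bibitem{Elek} G.~Elek, \emph{Finite graphs and amenability}, J. Funct. Anal. \textbf{263} (2012), 2593--2614.

\bibitem{EHMR} P.~Erd\H{o}s, A.~Hajnal, A.~M\'at\'e, and R.~Rado, \emph{Combinatorial Set Theory: Partition Relations for Cardinals}, North-Holland, 1984.

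\bibitem{FK} I.~Farah and T.~Katsura, \emph{Nonseparable UHF algebras I: Dixmier's problem}, Adv. Math. \textbf{225} (2010), 1399--1430.

\bibitem{Fr} C.~Freiling, \emph{Axioms of symmetry: throwing darts at the real number line}, J. Symbolic Logic \textbf{51} (1986), 190--200.

\bibitem{KM} A.~S.~Kechris and B.~D.~Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann, and A.~M.~Stacey, \emph{Domination by product measures}, Ann. Probab. \textbf{25} (1997), 71--95.

\bibitem{OW} D.~S.~Ornstein and B.~Weiss, \emph{Ergodic theory of amenable group actions. I. The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 161--164.

\end{thebibliography}

\end{document}
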